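\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{\Large An Approximation Scheme for Wireless Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ wireless links in the plane, the capacity problem asks for a largest subset of them that can transmit at the same time in the SINR model. The problem is NP-hard and has constant-factor approximations. It has remained open whether the factor can be brought arbitrarily close to one.

We show that it can, by giving a deterministic polynomial-time approximation scheme. The scheme allows weights on the links, any fixed power assignment, and any constant path loss exponent $\alpha>0$. The SINR threshold is not relaxed, either for the algorithm or for the optimum. We also obtain an approximation scheme when the powers are to be chosen by the algorithm, with or without a power limit. This improves on the constant factor of Kesselheim for unit weights, and on the $O(\log^*\Delta)$ factor of Halld\'orsson and Tonoyan for general weights, where $\Delta$ is the ratio of the extreme link lengths.

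We assume that the thresholds are bounded below by a positive constant, and show that the problem is APX-hard otherwise. The results extend to flexible data rates and to maximizing the throughput of a periodic schedule.
\end{abstract}

\maketitle

\section{Introduction}

A wireless network gets its throughput from spatial reuse: transmissions that are far enough apart can share a channel. The basic algorithmic question is then the following. Given $n$ links in the plane, each consisting of a sender and a receiver, \emph{how many} of them can be active together? This is the \emph{capacity} problem. In its weighted form, it is the subroutine to which fractional scheduling and multi-hop flow problems are usually reduced (see \cite{HT21}).

We study the question in the SINR, or physical, model. Signals decay polynomially with distance, and a transmission succeeds when its signal exceeds a given multiple of the noise plus all the other signals combined. In disc graph models the corresponding problem has a polynomial-time approximation scheme (PTAS) \cite{EJS}. In the SINR model every link disturbs every other, and less is known.

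Capacity is NP-hard, both with uniform power \cite{GOW} and with power control \cite{AD}. A constant-factor approximation for uniform power was given by Goussevskaia, Halld\'orsson, Wattenhofer and Welzl \cite{GHWW,GHW}. It was extended to monotone sublinear power assignments by Halld\'orsson and Mitra \cite{HM11}, and Kesselheim \cite{K11} obtained a constant factor with power control. For weighted capacity with power control, the best published factor that we know of is $O(\log^*\Delta)$, due to Halld\'orsson and Tonoyan \cite{HT15}, where $\Delta$ is the ratio of the longest to the shortest link length. They also note that no APX-hardness is known for these geometric problems. To our knowledge, the existence of a PTAS has been open even for unit weights and uniform power.

Our main result is that weighted capacity in the plane has a PTAS. This holds for every fixed power assignment, with no relation required between powers and lengths, and it holds with power control. The set returned satisfies the SINR inequalities exactly, and is compared with the optimum under the same inequalities.

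Our starting point is the idea behind the connectivity algorithm of Halld\'orsson and Mitra \cite{HM12}. They show that a minimum spanning tree, and hence a nearest-neighbor forest, is \emph{locally sparse}: a small region contains only $O(1)$ endpoints of long edges. They use this to bound the interference among the edges. We apply the principle to the interference itself. Joining each receiver of an optimal solution to its strongest interferers gives a weighted nearest-neighbor graph. We show that, after a small loss, $O(1)$ senders account for all the significant edges of this graph that enter or leave any cell of a suitable dissection. A dynamic program can afford to treat these senders exactly.

Two further steps are needed. First, the remaining interference has to be rounded, while an optimal solution may have no slack at all. We create slack by deleting a random $\eps$ fraction of the links. This gives most receivers slack in proportion to precisely the part of the interference that we round. Second, the rounded interference across the boundary of a cell has to take only polynomially many forms. We choose the dissection so that the boundary matters only at a resolution of about $1/\log n$, and then describe the interference with $O(1)$ bits for each piece of the boundary.

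Local sparsity also handles power control. It implies that the graph of significant interferers has bounded treewidth. From this we derive a polynomial list of candidate powers for each link, even though the SINR inequalities may be tight.

The exponents in our running times are large, so the results concern the approximability of the problem and are not meant as practical algorithms.

\paragraph{Outline of the paper.}
Sec.~\ref{sec:model} defines the problem and Sec.~\ref{sec:related} discusses earlier work. The scheme for fixed powers is in Sec.~\ref{sec:main}, which ends with a hardness result for vanishing thresholds. Power control is treated in Sec.~\ref{sec:pc}, and data rates and throughput in Sec.~\ref{sec:ext}. One counting lemma is proved in the appendix.

\section{Model and Preliminaries}
\label{sec:model}

The input is a set $L=\{1,\dots,n\}$ of links. Link $i$ has a sender $s_i$ and a receiver $r_i$ in the Euclidean plane, a length $\ell_i=d(s_i,r_i)>0$, a weight $w_i\ge0$ and a threshold $\beta_i\ge\beta_0$. Senders and receivers are called \emph{terminals}. Terminals of different links may coincide. The ambient noise is $N\ge0$. The path loss exponent $\alpha>0$ and the bound $\beta_0>0$ are constants, and the $O(\cdot)$ notation may depend on them.

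If link $j$ transmits with power $P_j>0$, its interference on a link $i\neq j$ is
\[ I_{ji}=P_j/d(s_j,r_i)^\alpha, \]
which is infinite if $s_j=r_i$. Put $I_{ii}=0$ and $I_S(i)=\sum_{j\in S}I_{ji}$. A set $S$ is \emph{feasible} if
\begin{equation}
\label{eq:sinr}
I_S(i)\le\tau_i:=\frac{P_i}{\beta_i\ell_i^\alpha}-N\qquad\text{for all } i\in S .
\end{equation}
This says that the SINR of each link $i\in S$ is at least $\beta_i$. For use in reductions, we allow the input to specify disjoint groups of \emph{alternatives}. The links in a group have the same sender and the same receiver, and a feasible set may contain at most one of them.

The \emph{weighted capacity} problem is to find a feasible set $S$ maximizing $w(S)=\sum_{i\in S}w_i$. With \emph{fixed powers}, the $P_i$ are part of the input. With \emph{power control}, they are chosen together with $S$.

Let $b\ge\max\{n,2\}$ be such that all nonzero distances between terminals, and all given powers, power limits and thresholds, lie in $[2^{-b},2^b]$, as does $N$ if it is nonzero. For rational data, $b$ can be taken linear in the input length. Even checking Eqn.~\ref{eq:sinr} involves sums of irrational numbers. We therefore count an arithmetic operation, a comparison, or the evaluation of a fixed power of a real number as one step. When $\alpha$ is an even integer this convention is unnecessary (see the remark in Sec.~\ref{sec:dp}).

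By translating and scaling, and adjusting $N$, we assume that all terminals lie in $[1/4,3/4]^2$. This changes $b$ by a constant factor. Logarithms are to base 2 unless indicated.

\section{Related Work}
\label{sec:related}

Worst-case analysis in the SINR model began with Moscibroda and Wattenhofer \cite{MW}. Besides the results above, constant factors are known for unweighted capacity with a power limit \cite{WMTX,K12} and for weighted capacity with linear power \cite{HMcog}. For flexible data rates, the known factors are $O(\log n)$ \cite{K12} and doubly logarithmic in the diversity of lengths and rates \cite{HT21}. Several of these results hold in metric spaces more general than the plane, which ours do not cover. The usual way of creating slack is signal strengthening \cite{GHW}, which loses a constant factor and so cannot be used here.

Local sparsity was proved for spanning trees in \cite{HM12}. Its counterpart for feasible sets, Lemma~\ref{lem:sparse} below, is essentially in \cite{K11}.

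We borrow several tools from outside the wireless literature. Dynamic programming over a random dissection is due to Arora \cite{Arora}, and badly cut pairs are handled in the spirit of \cite{CFS}. Charging the risk of being cut to the halving of a point count, so as to protect a point at all scales at once, follows \cite{FRT,MN}. Keeping an outgoing and an incoming field for each cell comes from the fast multipole method \cite{GR}. Our count of these fields adapts the entropy bound of Kolmogorov and Tikhomirov for Lipschitz functions \cite{KT}. For power control we use a theorem of Dvo\v{r}\'ak and Sereni \cite{DS}.

\section{$(1-\eps)$-approximate capacity in the SINR model}
\label{sec:main}

In this section the powers are fixed. We build a hierarchy of rectangular cells and search for a \emph{certificate}. For each cell, a certificate lists the selected links that cross the boundary, together with upper bounds on the interference that crosses it. It will be easy to see that certified sets are feasible, and that the heaviest one can be found by dynamic programming. The work lies in showing that almost all of an optimal solution has a certificate of polynomially bounded variety.

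\begin{theorem}
\label{thm:main}
For any fixed powers and any $\eps>0$, algorithm \textbf{Select} returns a feasible set of weight at least $1-4\eps$ times the optimum. It is deterministic and runs in time $b^{(1/\eps)^{O(1)}}$.
\end{theorem}

\begin{algorithm}
\caption{Select(links $L$ with fixed powers, accuracy $\eps$)}
\begin{algorithmic}[1]
\FOR{each shift $\xi\in\Xi$}
\STATE Build the dissection for $\xi$, and let $L'$ be the links with safe receivers (Sec.~\ref{sec:diss})
\STATE Compute the family $\cF_C$ of profiles of each cell $C$ (Lemma~\ref{lem:complete})
\STATE Find a certificate selecting a subset of $L'$ of maximum weight (Lemma~\ref{lem:sound})
\ENDFOR
\STATE Return the heaviest set found
\end{algorithmic}
\end{algorithm}

We may assume that $1/\eps$ is an integer and is at least $8$. We use the constants
\[
k=\frac4{\eps^2},\qquad M=\frac{192(k+1)}{\eps},\qquad K=\lceil k+1+kM^\alpha\rceil,\qquad Q=2\Big(1+\frac{2^\alpha}{\beta_0}\Big)M^2 .
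\]
Let $\eta=c\,\eps$, where $0<c\le1/10$ depends only on $\alpha$ and is fixed in Lemma~\ref{lem:complete}. Let $\delta$ be the largest power of $1/2$ with $\delta\le\eta^2/\log(2n)$.

\subsection{The dissection}
\label{sec:diss}

Fix a \emph{shift} $\xi\in[0,1]$. In round $t=1,2,\dots$, divide the interval $[0,1)$ of the horizontal axis into half-open \emph{blocks} of length $2^{-t}$. The \emph{light half} of a block is the half containing the horizontal coordinates of fewer receivers. Receivers are counted with multiplicity, and ties go to the left. In each block, draw a vertical line through the light half, at relative position $(1+\xi)/3$ within that half. Draw horizontal lines in the same way. We only use shifts for which no line meets a terminal.

The lines of rounds $1,\dots,t$ cut the unit square into rectangles. Those that contain a terminal are the \emph{cells} of level $t$. The cells form a tree, whose root is the unit square. In each coordinate, a cell of level $t$ lies within two consecutive blocks of round $t$. It therefore has at most $25$ children, and its width plus its height is at most
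\[ R_t=2^{2-t}. \]
We write $R_C=R_t$ for a cell $C$ of level $t$. We stop at the first level $H$ for which $R_H$ is less than every nonzero distance between terminals. Then $H=O(b)$, and the terminals in a leaf all coincide. There are $O(nH)$ cells, and they are easily computed from the top down.

A receiver is \emph{safe} if, for each $t\le H$, its distance from every line of round $t$ is at least $\delta R_t$. Let $d_C(x)$ denote the distance from $x$ to the boundary of $C$ in the maximum norm. The boundary of $C$ lies on lines of rounds up to its level, and on the sides of the unit square. Hence
\begin{equation}
\label{eq:safe}
d_C(x)\ge\delta R_C\qquad\text{for every safe receiver $x$ and every cell $C$.}
\end{equation}
For terminals $x\ne x'$, let $R(x,x')=R_C$, where $C$ is the deepest cell containing both. Thus $d(x,x')\le R(x,x')$. The pair is \emph{badly cut} if $R(x,x')>M\,d(x,x')$.

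\begin{lemma}
\label{lem:diss}
For a uniformly random shift, a given receiver is unsafe with probability at most $\eps$, and a given pair is badly cut with probability at most $192/M$.
\end{lemma}

\begin{proof}
Each line of round $t$ is uniformly distributed in the middle third of a light half, a window of length $R_t/24$. The windows on an axis are disjoint. So an interval of length $\lambda$ on that axis is hit in round $t$ with probability at most $24\lambda/R_t$.

Consider one coordinate of a receiver. If it is not in a light half in round $t$, then it is at distance at least $R_t/24>\delta R_t$ from all the windows. If it is in a light half, then its block in round $t+1$ contains at most half as many receivers as its block in round $t$. This happens in at most $\log n$ rounds, and these rounds do not depend on $\xi$. In each of them a line comes too close with probability at most $48\delta$. Over both coordinates, the total is at most $96\delta\log n\le96\eta^2\le\eps$.

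Let $\rho=d(x,x')$. If $R(x,x')=R_t$, then a line of round $t+1$ separates $x$ from $x'$. This has probability at most $2\cdot24\rho/R_{t+1}=96\rho/R_t$. Summing over all $t$ with $R_t>M\rho$ gives at most $192/M$.
\end{proof}

As $\xi$ varies, the grouping of terminals into cells and the set of safe receivers change only when a line of some round $t$ is at distance $0$ or $\delta R_t$ from a terminal. Only a line in the terminal's own block can do this, so there are $O(nH)$ such values of $\xi$. They cut $[0,1]$ into open intervals. We let $\Xi$ consist of the midpoints of these intervals.

We identify each non-root cell with the tree edge to its parent. The \emph{route} from a terminal $x$ to a terminal $x'$ is the tree path between their leaves. Its edges are the cells containing exactly one of the two points: first those containing $x$, going up, and then those containing $x'$, going down. A link \emph{crosses} the cells on the route from its sender to its receiver.

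\subsection{Sparsity and slack}

We first bound the number of long links near a point.

\begin{lemma}
\label{lem:sparse}
Let $S$ be feasible and let $U$ be a region of diameter at most $\rho$. At most $2(1+2^\alpha/\beta_0)$ links of $S$ of length at least $\rho$ have a terminal in $U$.
\end{lemma}

\begin{proof}
Among such links with sender in $U$, let $i$ have the least power. Each other one, $j$, has $d(s_j,r_i)\le\rho+\ell_i\le2\ell_i$, and so $I_{ji}\ge2^{-\alpha}P_i/\ell_i^\alpha$. By Eqn.~\ref{eq:sinr}, there are at most $2^\alpha/\beta_0$ such $j$.

Among such links with receiver in $U$, let $i$ minimize $P_i/\ell_i^\alpha$. Each other one has $d(s_j,r_i)\le2\ell_j$, and so $I_{ji}\ge2^{-\alpha}P_j/\ell_j^\alpha\ge2^{-\alpha}P_i/\ell_i^\alpha$. The same bound follows.
\end{proof}

Next we pick out the senders that will be treated exactly. Fix a feasible set $S^*$ and a dissection. For a sender $s$ outside a cell $C$, the value $R(s,x)$ is the same for all terminals $x\in C$; call it $R(s,C)$. The set $E_C$ of \emph{leaders} of a non-root cell $C$ consists of
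\begin{itemize}
\item the $K$ links $j\in S^*$ with $s_j\in C$ that rank highest by $P_j$, and
\item the $K$ links $j\in S^*$ with $s_j\notin C$ that rank highest by $P_j/R(s_j,C)^\alpha$.
\end{itemize}
Ties are broken by index, and all candidates are taken if there are fewer than $K$. For $i\in S^*$, let $D_i=E_C$, where $C$ is the leaf containing $r_i$. By feasibility this leaf contains no sender of $S^*$, so $|D_i|\le K$.

\begin{lemma}
\label{lem:leaders}
If $j\in E_C$, then $j\in E_{C'}$ for every edge $C'$ on the tree path from the leaf of $s_j$ to the edge $C$.
\end{lemma}

\begin{proof}
It suffices to consider the edge $C'$ just before $C$ on this path. We check that a link that outranks $j$ at $C'$ also outranks $j$ at $C$. If $C$ is the parent of $C'$, then $s_j\in C'$ and both rankings are by power. If $C$ is a sibling of $C'$, then $s_j\in C'$, and all senders in $C'$ have the same value $R(\cdot,C)$. If $C$ is a child of $C'$, then $s_j\notin C'$, and $R(s,C)=R(s,C')$ for all senders $s\notin C'$.
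\end{proof}

The following lemma is the main structural step. Part (c) says that the interference from links outside $D_i$ may be overestimated by a factor $1+\eps/4$.

\begin{lemma}
\label{lem:structure}
For every feasible set $S^*$ there are a shift $\xi\in\Xi$ and a set $S\subseteq S^*$, with $w(S)\ge(1-4\eps)w(S^*)$, such that
\begin{enumerate}
\item[(a)] all receivers of $S$ are safe;
\item[(b)] each cell is crossed by at most $Q$ links of $S$;
\item[(c)] $I_S(i)+\frac\eps4 I_{S\setminus D_i}(i)\le I_{S^*}(i)$ for all $i\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in S^*$, call the $k$ links $j\in S^*\setminus\{i\}$ with the largest $I_{ji}$ \emph{strong} for $i$ (all of them, if there are fewer than $k$). Call the other links of $S^*\setminus\{i\}$ \emph{weak}, and let $T_i$ be their total interference on $i$.

Choose $\xi$ uniformly, and mark each link of $S^*$ independently with probability $\eps$. Discard $i$ if any of the following occurs:
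\begin{enumerate}
\item $i$ is marked;
\item the interference of the marked links on $i$ is less than $\eps T_i/2$;
\item $r_i$ is unsafe;
\item the pair $s_j,r_i$ is badly cut, where $j=i$ or $j$ is strong for $i$.
\end{enumerate}
Event (1) has probability $\eps$, and events (3) and (4) have probability at most $\eps$ each by Lemma~\ref{lem:diss}.

For event (2) we may assume $T_i>0$. Let $v$ be the largest interference of a weak link on $i$. Put $v_j=\min\{I_{ji},v\}$ and $V=\sum_{j\in S^*}v_j$. Then $V\ge T_i$ and $V\ge kv$. The sum of $v_j$ over the marked links has mean $\eps V$ and variance at most $\eps vV\le\eps V^2/k$. By Chebyshev's inequality, it is below $\eps V/2$ with probability at most $4/(\eps k)=\eps$.

So there is an outcome in which the set $S$ of remaining links has weight at least $(1-4\eps)w(S^*)$ and $\xi$ lies in one of the open intervals defining $\Xi$. Moving $\xi$ to the midpoint changes neither $S$ nor the leaders. Part (a) is immediate.

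A link of $S$ that crosses $C$ is not badly cut, so its length is at least $R_C/M$. The cell $C$ is a union of $M^2$ rectangles of diameter at most $R_C/M$. Thus (b) follows from Lemma~\ref{lem:sparse}.

For (c), fix $i\in S$, and suppose that $j$ is strong for $i$ but $j\notin D_i$. Then $|D_i|=K$, and every $j'\in D_i\setminus\{i\}$ satisfies
\[
I_{j'i}\ \ge\ \frac{P_{j'}}{R(s_{j'},r_i)^\alpha}\ \ge\ \frac{P_j}{R(s_j,r_i)^\alpha}\ \ge\ \frac{I_{ji}}{M^\alpha}.
\]
Here the second step holds because $j'$ outranks $j$, and the third because the pair $s_j,r_i$ is not badly cut. At least $K-k-1\ge kM^\alpha$ of these links $j'$ are weak, so $I_{ji}\le T_i/k$. The strong links outside $D_i$ therefore contribute at most $T_i$ in total, and $I_{S\setminus D_i}(i)\le2T_i$. On the other hand, all marked links were discarded and event (2) did not occur, so $I_S(i)\le I_{S^*}(i)-\eps T_i/2$. These two bounds give (c).
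\end{proof}

\subsection{Certificates}
\label{sec:dp}

Fix a shift, and let $L'$ be the set of links with safe receivers. A \emph{profile} is a real vector indexed by $L'$. The entry $\Phi_C(i)$ of the profile of a cell $C$ is meant to bound the interference on $i$ from the selected senders on the opposite side of the boundary of $C$. These are the senders inside $C$ if $r_i\notin C$, and those outside $C$ if $r_i\in C$.

Suppose that each cell $C$ has a finite family $\cF_C$ of profiles, where the root has only the zero vector. A \emph{certificate} assigns to each cell $C$ a profile $\Phi_C\in\cF_C$ and a set $X_C\subseteq L'$ of at most $Q$ links that cross $C$, subject to the following conditions.
\begin{enumerate}
\item[(C1)] For each internal cell, if a link crosses two cells $A,B$ among that cell and its children, then it belongs to both or neither of $X_A,X_B$.
\item[(C2)] For each internal cell $C$ and each $i\in L'$, with $B$ ranging over the children of $C$,
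\begin{align*}
\Phi_C(i)&\ge\sum_B\Phi_B(i)&&\text{if }r_i\notin C,\\
\Phi_A(i)&\ge\Phi_C(i)+\sum_{B\ne A}\Phi_B(i)&&\text{if $r_i$ lies in the child $A$ of $C$.}
\end{align*}
\item[(C3)] For each leaf $C$, the set $X_C$ contains no two alternatives, and with $Y=\{j\in X_C:s_j\in C\}$,
\begin{align*}
\Phi_C(i)&\ge I_Y(i)&&\text{for $i\in L'$ with }r_i\notin C,\\
\Phi_C(i)+I_Y(i)&\le\tau_i&&\text{for $i\in X_C$ with }r_i\in C.
\end{align*}
\end{enumerate}
The certificate \emph{selects} the set $\bigcup_CX_C$.

\begin{lemma}
\label{lem:sound}
Every certificate selects a feasible set. If a certificate exists, one selecting a set of maximum weight can be found in time polynomial in $b^Q$ and $\max_C|\cF_C|$.
\end{lemma}

\begin{proof}
Let $S$ be the selected set. By (C1), a link belongs to $X_C$ for all or for none of the cells on its route. So $X_C$ is exactly the set of links of $S$ crossing $C$. For a leaf, these are the links of $S$ with a terminal in it.

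By induction up the tree, $\Phi_C(i)$ is at least the interference on $i$ from the senders of $S$ inside $C$, whenever $r_i\notin C$. This uses the first inequalities of (C3) and (C2). Then, by induction down the tree, the second inequality of (C2) shows that $\Phi_C(i)$ is at least the interference from the senders of $S$ outside $C$, whenever $r_i\in C$. At the leaf of $r_i$, condition (C3) now gives $I_S(i)\le\tau_i$ for $i\in S$. Alternatives share their leaves, so no two of them are in $S$.

Each condition involves either a single leaf, or a cell and its at most $25$ children. Count the weight of a selected link at the leaf of its receiver. For each cell $C$ and each pair $(X_C,\Phi_C)$, we find the heaviest valid assignment to the subtree of $C$ by trying all combinations of pairs for its children.
\end{proof}

It remains to supply small families $\cF_C$. We use the following lemma, which is proved in Appendix~\ref{app:fields}. For a cell $C$ and a distance $\rho\ge\delta R_C$, write
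\[ \theta_C(\rho)=(\delta R_C/\rho)^{1/4}\le1 . \]

\begin{lemma}
\label{lem:fields}
Fix a constant $a>0$, a cell $C$, and a side of its boundary (inside or outside). In time $b^{O(\eta^{-4})}$ one can list a set of functions on the safe receivers on that side, with the following property. For every set $J$ of links whose senders are on the opposite side, some listed function $g$ satisfies
\[
\Big|g(x)-\sum_{j\in J}\frac{P_j}{d(s_j,x)^a}\Big|\ \le\ O(\eta)\sum_{j\in J}\frac{P_j}{d(s_j,x)^a}\Big(\theta_C(d(s_j,x))+\frac1H\Big)
\]
at all these receivers $x$. The implied constants depend only on $a$.
\end{lemma}

The form of the error term matters. Along a route, $\theta_C$ first grows and then decays geometrically. The relative errors for one sender and one receiver thus add up to $O(\eta)$, however long the route is.

\begin{lemma}
\label{lem:complete}
For each shift, one can compute families $\cF_C$ in time $b^{(1/\eps)^{O(1)}}$ such that the following holds. If $S^*$ is feasible and $S\subseteq S^*$ satisfies (a)--(c) of Lemma~\ref{lem:structure} for this shift, then some certificate selects $S$.
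\end{lemma}

\begin{proof}
Let $X_C$ be the set of links of $S$ that cross $C$. Then $X_C\subseteq L'$ and $|X_C|\le Q$, and (C1) holds.

For $i\in L'$, let $S_C(i)$ be the set of $j\in S$ such that $s_j$ and $r_i$ are on opposite sides of the boundary of $C$. Let $C$ have level $t\ge1$, let $j\in S_C(i)$, and put $\theta=\theta_C(d(s_j,r_i))$. This is at most $1$ by Eqn.~\ref{eq:safe}. We define a \emph{surcharge} $\sigma_C(j,i)$ and a \emph{margin} $\mu_C(j,i)$. Both are zero if $j\in E_C$. Otherwise,
\[
\sigma_C(j,i)=\begin{cases}\theta+(H+1-t)/H&\text{if }s_j\in C,\\ 4-\theta+t/H&\text{if }r_i\in C,\end{cases}
\qquad\qquad
\mu_C(j,i)=\frac1{20}\Big(\theta+\frac1H\Big).
\]
Write $\sigma_C^\pm=\sigma_C\pm\mu_C$. Clearly $0\le\sigma_C^-\le\sigma_C^+\le6$.

\begin{claim}
\label{cl:mono}
If $C'$ immediately follows $C$ on the route from $s_j$ to $r_i$, then $\sigma_C^+(j,i)\le\sigma_{C'}^-(j,i)$.
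\end{claim}

\begin{proof}
If $j\in E_C$, the left side is zero. Otherwise $j\notin E_{C'}$ as well, by Lemma~\ref{lem:leaders}. If the two cells are siblings, then $\sigma_C^+\le2.1$ and $\sigma_{C'}^-\ge2.9$.

In the other two cases, the term of $\sigma$ involving $t$ increases by $1/H$, which covers the terms $1/(20H)$ of both margins. Going up, $\theta$ is multiplied by $2^{1/4}$, and going down it is divided by $2^{1/4}$. Let $\theta'$ be the smaller of its two values. In either case the term $\pm\theta$ of $\sigma$ increases by $(2^{1/4}-1)\theta'$. This exceeds $(2^{1/4}+1)\theta'/20$, which is the rest of the two margins.
\end{proof}

Let $\gamma=\eps/24$. Suppose that we have profiles satisfying
\begin{equation}
\label{eq:sandwich}
\sum_{j\in S_C(i)}I_{ji}\big(1+\gamma\sigma_C^-(j,i)\big)\ \le\ \Phi_C(i)\ \le\ \sum_{j\in S_C(i)}I_{ji}\big(1+\gamma\sigma_C^+(j,i)\big)
\end{equation}
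for all cells $C$ and all $i\in L'$. At the root the sums are empty, so the zero vector qualifies.

These profiles complete a certificate. In each inequality of (C2), the set $S_\cdot(i)$ of the cell on the left is the disjoint union of those of the cells on the right. For $j$ in one of the latter sets, the cell on the left is the next one on the route from $s_j$ to $r_i$. Hence (C2) follows from Claim~\ref{cl:mono}, term by term. The first inequality of (C3) holds since $\sigma^-\ge0$. For the second, let $i\in S$ and let $C$ be the leaf of $r_i$. Then $Y=\emptyset$, and by Lemma~\ref{lem:structure}(c),
\begin{equation}
\label{eq:leaf}
\Phi_C(i)\le I_S(i)+6\gamma\, I_{S\setminus D_i}(i)\le I_{S^*}(i)\le\tau_i .
\end{equation}
Also, $S$ contains no two alternatives.

We now construct a family $\cF_C$, independent of $S$ and $S^*$, that contains a profile satisfying Eqn.~\ref{eq:sandwich}. We must approximate $\sum_{j\in S_C(i)}I_{ji}(1+\gamma\sigma_C(j,i))$ to within $\gamma\sum_{j\in S_C(i)}I_{ji}\mu_C(j,i)$. Given the sets $E_C\cap S$ and $X_C$, we compute the terms with $j\in E_C\cup X_C$ exactly.

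For the other terms, consider the receivers $r_i$ on one side of the boundary. Let $J$ be the set of links of $S\setminus(E_C\cup X_C)$ with senders on the opposite side. Note that $i\notin J$, since no link of $J$ crosses $C$. The remaining terms therefore add up to
\[
c_C\sum_{j\in J}\frac{P_j}{d(s_j,r_i)^\alpha}\ \pm\ \gamma(\delta R_C)^{1/4}\sum_{j\in J}\frac{P_j}{d(s_j,r_i)^{\alpha+1/4}} ,
\]
where the sign and the coefficient $c_C\in[1,2]$ depend only on the side and the level of $C$. Replace the two sums by the functions that Lemma~\ref{lem:fields} provides for $a=\alpha$ and $a=\alpha+1/4$. Since $\theta\le1$, the total error is at most $O(\eta)\sum_{j\in J}I_{ji}\mu_C(j,i)$, with a constant depending only on $\alpha$. We fix $c$ so that this factor $O(\eta)$ is at most $\gamma$. Then Eqn.~\ref{eq:sandwich} holds.

The resulting profile is determined by a set of at most $2K$ links, a set of at most $Q$ links, and four listed functions, two for each side. Let $\cF_C$ consist of the profiles given by all such choices. There are $b^{O(K+Q+\eta^{-4})}=b^{(1/\eps)^{O(1)}}$ of them.
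\end{proof}

We can now prove Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:structure} to an optimal solution, obtaining a shift and a set $S$. By Lemma~\ref{lem:complete}, $S$ has a certificate for that shift. By Lemma~\ref{lem:sound}, \textbf{Select} returns a feasible set of weight at least $w(S)$, within the stated time. \qed

\smallskip
\noindent\textbf{Remark.} Suppose that $\alpha$ is an even integer and the data are rational. Then the finite $I_{ji}$ and the $\tau_i$ are rational, and so is the contribution of the leaders to a profile. The rest of each entry may be rounded with relative error $\eta/H$, as this is absorbed in the error bound above. The algorithm then runs in polynomial time on a Turing machine.

\subsection{A lower bound for vanishing thresholds}

The constant $\beta_0$ enters through Lemma~\ref{lem:sparse}. Without it feasible sets need not be locally sparse, and there is no PTAS unless $\mathrm{P}=\mathrm{NP}$.

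\begin{theorem}
If the common threshold $\beta>0$ is part of the input, then it is NP-hard to approximate capacity within any constant factor greater than $16/17$. This holds even for unit weights, uniform power and terminals on a line.
\end{theorem}

\begin{proof}
We reduce from Max-Cut, for which this hardness is due to H{\aa}stad \cite{Hastad}. Place the vertices of the graph at the points $1,\dots,v$ of a line, and turn each edge into two opposite links, giving $n$ links in all. Let all powers be $1$, and let $N=0$ and $\beta=1/(nv^\alpha)$.

A set in which some point both sends and receives is infeasible. In any other set, each signal is at least $v^{-\alpha}$ and each link suffers interference at most $n$, so the set is feasible. The feasible sets are thus the sets of links directed from one side of a cut to the other, and the capacity equals the size of a maximum cut.
\end{proof}

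\section{Power Control}
\label{sec:pc}

We now let the algorithm choose the powers.

\begin{theorem}
\label{thm:pc}
Weighted capacity with power control in the plane has a deterministic PTAS. This holds when the powers range over given intervals $[p_i^-,p_i^+]$ with $p_i^->0$, when they range over given intervals $(0,p_i^+]$, and when they are unlimited.
\end{theorem}

Rounding the powers to a grid does not suffice, because a group of links may be feasible only for a very narrow range of powers. We show instead that, after a small loss, each power is determined by a linear program of constant size. We need the following result.

\begin{theorem}[\cite{DS}]
\label{thm:ds}
For every $\kappa$ and $\eps>0$ there is an integer $h$ with the following property. Every graph of treewidth at most $\kappa$, with nonnegative vertex weights, has a vertex set of at most an $\eps$ fraction of the total weight whose removal leaves a graph of treedepth at most $h$. In particular, the remaining graph has no path on $2^h$ vertices.
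\end{theorem}

\begin{lemma}
\label{lem:cand}
Given intervals $[p_i^-,p_i^+]$ and a fixed $\eps$, one can compute in polynomial time finite sets $\Pi_i\subseteq[p_i^-,p_i^+]$ with the following property. If $S^*$ is feasible for some powers in the intervals, then some $S'\subseteq S^*$ with $w(S')\ge(1-5\eps)w(S^*)$ is feasible for some powers $P_i\in\Pi_i$. Moreover, if $|S'|>K+1$, then all its inequalities in Eqn.~\ref{eq:sinr} are strict.
\end{lemma}

\begin{proof}
Let $P^*$ be powers that make $S^*$ feasible. Apply Lemma~\ref{lem:structure} with these powers, obtaining a dissection and a set $S$. Let $\Gamma$ be the digraph on $S$ with an arc $i\to j$ whenever $j\in D_i\setminus\{i\}$. Its out-degrees are at most $K$.

\begin{claim}
The undirected graph underlying $\Gamma$ has treewidth at most $26(2K+Q)$.
\end{claim}

\begin{proof}
Label each edge $C$ of the dissection tree with the links of $S$ that cross $C$ or belong to $E_C$. There are at most $2K+Q$ of these. Let the bag of a tree node be the union of the labels of its at most $26$ incident edges.

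The edges labelled with $j$ are those on the route of $j$, together with those $C$ for which $j\in E_C$. By Lemma~\ref{lem:leaders}, they form a connected subtree containing the leaf of $s_j$. So the bags containing $j$ also form a subtree. For an arc $i\to j$, both $i$ and $j$ appear in the label of the leaf of $r_i$. The bags thus form a tree decomposition.
\end{proof}

By Theorem~\ref{thm:ds}, there is a set $S'\subseteq S$ with $w(S')\ge(1-5\eps)w(S^*)$ such that $\Gamma[S']$ has no path on $2^h$ vertices, for a constant $h$. The set $U_i$ of links reachable from $i$ in $\Gamma[S']$, including $i$, then has size at most the constant $\Lambda=(K+1)^{2^h}$.

For $i\in S'$, let $z_i$ be the value of $I_{S'\setminus D_i}(i)$ under $P^*$. It is either $0$ or between $2^{-O(b)}$ and $2^{O(b)}$. Let $y_i=0$ if $z_i=0$. Otherwise, let $y_i$ be the least integer power of $1+\eps/4$ that is strictly greater than $z_i$. Then $y_i\le(1+\eps/4)z_i$, and $y_i$ belongs to a known set of $O(b/\eps)$ values. Consider the system
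\begin{equation}
\label{eq:system}
P_i\ge p_i^-,\qquad
P_i\ge\beta_i\ell_i^\alpha\Big(N+y_i+\sum_{j\in S':\,i\to j}\frac{P_j}{d(s_j,r_i)^\alpha}\Big)\qquad(i\in S').
\end{equation}
By Lemma~\ref{lem:structure}(c), $P^*$ is a solution. The solution set is closed and bounded below, and it is preserved by coordinatewise minimum because the coefficients are nonnegative. So it has a least element $P$, which is the solution minimizing $\sum_iP_i$.

Since $P\le P^*$, each $P_i$ lies in its interval, and the interference on $i$ from $S'\setminus D_i$ under $P$ is at most $z_i\le y_i$. Hence $S'$ is feasible under $P$. If $|S'|>K+1$, then $z_i>0$ for every $i$. In that case $z_i<y_i$, and the inequalities are strict.

Finally, we show that $P_i$ is determined locally. No arc of $\Gamma[S']$ leaves $U_i$, so the constraints of Eqn.~\ref{eq:system} indexed by $U_i$ involve only variables in $U_i$. Let $P'$ be the least solution of this subsystem. Then $P'\le P$ on $U_i$. Replacing $P$ by $P'$ on $U_i$ preserves all the other constraints, since it can only decrease their right sides. By the minimality of $P$, we get $P'=P$ on $U_i$.

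To compute $\Pi_i$, go through all sets of at most $\Lambda$ links containing $i$, all digraphs on such a set with finite coefficients, and all choices of the values $y_j$. This gives $b^{O(\Lambda)}$ systems of constant size. Find the least solution of each solvable one, and put its $i$-th coordinate in $\Pi_i$ if it is at most $p_i^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
Suppose first that the ranges are $[p_i^-,p_i^+]$. Replace each link $i$ by a group of alternatives, one for each power in $\Pi_i$, and run \textbf{Select}. By Lemma~\ref{lem:cand} and Theorem~\ref{thm:main}, the result has weight at least $1-9\eps$ times the optimum. The remaining cases reduce to this one.

If $N>0$ and the ranges are $(0,p_i^+]$, then a successful link has power at least $\beta_iN\ell_i^\alpha$. We take this value as $p_i^-$, and drop the link if it exceeds $p_i^+$.

If $N=0$, feasibility is unchanged when all powers are scaled by a common factor. Any two links of a feasible set satisfy $P_j/P_i\le d(s_j,r_i)^\alpha/(\beta_0\ell_i^\alpha)\le2^{O(b)}$. We can therefore use the common range $[1,2^{O(b)}]$, and scale the result down to meet any upper limits.

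Finally, let $N>0$ and let the powers be unlimited. An optimal set $S^*$ is also feasible without noise, so Lemma~\ref{lem:cand} applies to it with noise zero and range $[1,2^{O(b)}]$. Let $S'\subseteq S^*$ be the resulting set. We return the better of two solutions.

The first is the heaviest set of at most $K+1$ links that is feasible with noise. It is found by solving a linear program of constant size for each such set. If $|S'|\le K+1$, it is at least as heavy as $S'$.

The second is obtained by running \textbf{Select} on the alternatives with noise zero, with the last inequality of (C3) made strict. Any output satisfies Eqn.~\ref{eq:sinr} strictly, so it becomes feasible with noise once the powers are scaled up. If $|S'|>K+1$, then $S'$ satisfies Eqn.~\ref{eq:sinr} strictly. When the analysis of \textbf{Select} is applied to $S'$, the last step of Eqn.~\ref{eq:leaf} is then strict too. The output thus has weight at least $(1-4\eps)w(S')$.
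\end{proof}

\section{Extensions to other capacity problems}
\label{sec:ext}

\subsection{Flexible data rates}

Suppose that each link has a list of transmission modes, each with its own threshold (at least $\beta_0$) and its own value. Making the modes alternatives of one another, as in \cite{HT21}, we get a PTAS for the total value from Theorem~\ref{thm:main} or Theorem~\ref{thm:pc}. The same applies to Shannon rates, provided that active links must reach a minimum SINR.

\begin{theorem}
Let $N>0$, and let the powers be fixed or have given upper limits. There is a PTAS for maximizing $\sum_{i\in S}w_i\log(1+\mathrm{SINR}_i)$, subject to $\mathrm{SINR}_i\ge\beta_0$ for all links in the set $S$ of active links.
\end{theorem}

\begin{proof}
No SINR exceeds $2^{O(b)}$. Give link $i$ one mode for each threshold $\beta=\beta_0(1+\eps)^z$, $z=0,1,\dots$, up to this bound. Its value is $w_i\log(1+\beta)$, computed to within a factor $1+\eps$. By concavity, rounding an SINR down to the nearest threshold reduces the rate by a factor of at most $1+\eps$.
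\end{proof}

\subsection{Throughput of periodic schedules}

Assume that $n\ge2$ and that each link is feasible on its own. Let $\lambda^*\ge1/n$ be the largest number such that some probability distribution on feasible sets includes every link with probability at least $\lambda^*$. No schedule can serve every link in more than a $\lambda^*$ fraction of its slots.

\begin{theorem}
For fixed $\eps$, with fixed powers or with power control, one can compute in polynomial time a schedule that serves every link in at least a $(1-3\eps)\lambda^*$ fraction of its slots.
\end{theorem}

\begin{proof}
We use the standard multiplicative weights argument \cite{PST}. Fill $T=\lceil n\ln n/\eps^2\rceil$ slots in turn. Give link $i$ the weight $(1-\eps)^{c_i}$, where $c_i$ is the number of slots it has received so far. Fill the next slot with a feasible set of at least $1-\eps$ times the maximum weight.

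By averaging, this set carries at least a $(1-\eps)\lambda^*$ fraction of the total weight. Each step therefore multiplies the total weight by at most $1-\eps(1-\eps)\lambda^*$. At the end, $(1-\eps)^{c_i}\le n\exp(-\eps(1-\eps)\lambda^*T)$ for every $i$. Using $\ln\frac1{1-\eps}\le\frac\eps{1-\eps}$ and $\ln n\le\eps^2\lambda^*T$, we get $c_i\ge(1-\eps)(1-2\eps)\lambda^*T$.
\end{proof}

\section{Conclusion}

Weighted capacity in the plane can be approximated to any constant accuracy in polynomial time, with fixed powers or with power control, and with the SINR constraints kept exact. We do not know whether the exponent of the running time can be made independent of $\eps$. Three dimensions also remain open, since our count of profiles relies on the boundary of a cell being a curve.

\begin{thebibliography}{99}

\bibitem{AD} M.~Andrews and M.~Dinitz. Maximizing capacity in arbitrary wireless networks in the SINR model: Complexity and game theory. In \emph{INFOCOM}, 2009.

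\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45(5), 1998.

\bibitem{CFS} V.~Cohen-Addad, A.~E. Feldmann, and D.~Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{J. ACM}, 68(6), 2021.

\bibitem{DS} Z.~Dvo\v{r}\'ak and J.-S. Sereni. On fractional fragility rates of graph classes. \emph{Electron. J. Combin.}, 27(4), 2020. arXiv:1907.12634.

\bibitem{EJS} T.~Erlebach, K.~Jansen, and E.~Seidel. Polynomial-time approximation schemes for geometric intersection graphs. \emph{SIAM J. Comput.}, 34(6), 2005.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem{GHW} O.~Goussevskaia, M.~M. Halld\'orsson, and R.~Wattenhofer. Algorithms for wireless capacity. \emph{IEEE/ACM Trans. Netw.}, 22(3), 2014. arXiv:1203.0536.

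\bibitem{GHWW} O.~Goussevskaia, M.~M. Halld\'orsson, R.~Wattenhofer, and E.~Welzl. Capacity of arbitrary wireless networks. In \emph{INFOCOM}, 2009.

\bibitem{GOW} O.~Goussevskaia, Y.~A. Oswald, and R.~Wattenhofer. Complexity in geometric SINR. In \emph{MobiHoc}, 2007.

\bibitem{GR} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.}, 73(2), 1987.

\bibitem{HM11} M.~M. Halld\'orsson and P.~Mitra. Wireless capacity with oblivious power in general metrics. In \emph{SODA}, 2011.

\bibitem{HMcog} M.~M. Halld\'orsson and P.~Mitra. Wireless capacity and admission control in cognitive radio. In \emph{INFOCOM}, 2012.

\bibitem{HM12} M.~M. Halld\'orsson and P.~Mitra. Wireless connectivity and capacity. In \emph{SODA}, 2012. arXiv:1110.0938.

\bibitem{HT15} M.~M. Halld\'orsson and T.~Tonoyan. How well can graphs represent wireless interference? In \emph{STOC}, 2015. arXiv:1411.1263.

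\bibitem{HT21} M.~M. Halld\'orsson and T.~Tonoyan. Effective wireless scheduling via hypergraph sketches. \emph{SIAM J. Comput.}, 50(2), 2021. arXiv:1806.10964.

\bibitem{Hastad} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM}, 48(4), 2001.

\bibitem{K11} T.~Kesselheim. A constant-factor approximation for wireless capacity maximization with power control in the SINR model. In \emph{SODA}, 2011. arXiv:1007.1611.

\bibitem{K12} T.~Kesselheim. Approximation algorithms for wireless link scheduling with flexible data rates. In \emph{ESA}, 2012. arXiv:1205.1331.

\bibitem{KT} A.~N. Kolmogorov and V.~M. Tikhomirov. $\eps$-entropy and $\eps$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk}, 14(2), 1959.

\bibitem{MN} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 9(2), 2007.

\bibitem{MW} T.~Moscibroda and R.~Wattenhofer. The complexity of connectivity in wireless networks. In \emph{INFOCOM}, 2006.

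\bibitem{PST} S.~A. Plotkin, D.~B. Shmoys, and \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Math. Oper. Res.}, 20(2), 1995.

\bibitem{WMTX} P.-J. Wan, C.~Ma, S.~Tang, and B.~Xu. Maximizing capacity with power control under physical interference model in simplex mode. In \emph{WASA}, 2011.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:fields}: Counting interference fields}
\label{app:fields}

Write $R=R_C$ and $\theta=\theta_C$. The zero function handles $J=\emptyset$, so assume that $J\neq\emptyset$. Let $\Omega$ be the set of all points $x$ on the given side with $d_C(x)\ge\delta R$. By Eqn.~\ref{eq:safe}, it contains the receivers in question. For $x\in\Omega$ and $j\in J$ we have $d(s_j,x)\ge d_C(x)\ge\delta R$.

\subsubsection*{Splitting the kernel}
Let $m=2\log(1/\delta)$ and $u_h=2^h\delta R$, so that $u_0=\delta R$ and $u_m=R/\delta$. For $\rho\ge u_0$ we have $\rho^{-a}=\sum_{h=0}^m\varphi_h(\rho)$, where
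\[
\varphi_h(\rho)=a\int_{u_h}^{2u_h}(\rho-u_0+u)^{-a-1}\,du\quad(h<m),
\qquad
\varphi_m(\rho)=(\rho-u_0+u_m)^{-a}.
\]
The integrand is at most $\rho^{-a-1}$, so
\begin{equation}
\label{eq:share}
\varphi_h(\rho)\le\min\{1,\,a u_h/\rho\}\cdot\rho^{-a}\qquad(h<m).
\end{equation}
Substituting $2u$ for $u$ in the integral for $\varphi_{h+1}$ gives
\begin{equation}
\label{eq:adjacent}
2^{-a}\varphi_h(\rho)\le\varphi_{h+1}(\rho)\le2\varphi_h(\rho)\qquad(h+1<m).
\end{equation}
Put $f_h(x)=\sum_{j\in J}P_j\varphi_h(d(s_j,x))$. We must approximate $f=\sum_{h=0}^mf_h$.

\subsubsection*{The long-range part}
One of $s_j$ and $x$ lies in $C$. Moving that point to the center $o$ of $C$ changes $\rho=d(s_j,x)$ by at most $R$. Since $\rho-u_0+u_m\ge\max\{\rho,u_m\}\ge 2R$, the relative change in $\varphi_m(\rho)$ is
\[
O\Big(\frac R{\max\{\rho,u_m\}}\Big)=O\Big(\frac R{\rho^{1/4}u_m^{3/4}}\Big)=O\big(\delta^{1/2}\theta(\rho)\big)=O\big(\eta\,\theta(\rho)\big).
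\]
After this move, $f_m$ is described by a single number. If $\Omega$ is outside $C$, it becomes $\big(\sum_{j\in J}P_j\big)\varphi_m(d(o,x))$, and the number is $\sum_{j\in J}P_j$. If $\Omega$ is inside $C$, it becomes the constant $\sum_{j\in J}P_j\varphi_m(d(s_j,o))$. We round the number to a power of $1+\eta/H$. There are polynomially many possibilities in $b$ and $1/\eta$, and the error in $f_m$ is within the bound of the lemma.

If $d_C(x)>u_m$, then $x$ is outside $C$ and $\rho>u_m$. The same estimate then applies to the whole kernel $\rho^{-a}$. At such points we let $g(x)$ be the rounded total power times $d(o,x)^{-a}$.

It remains to approximate $f_0,\dots,f_{m-1}$ on
\[ \Omega_0=\{x\in\Omega:d_C(x)\le u_m\}. \]
We may assume that this set is nonempty. It is a closed rectangle (possibly degenerate) or a closed rectangular annulus, and so it is connected.

\subsubsection*{Tiles}
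Fix $h<m$, and let $e_h=\eta\,2^{-h/4}$. On $\Omega_0$, the quantity $d_C(x)-u_0+u_h$ lies between $u_h$ and $2u_m$. So $\Omega_0$ is covered by the closed layers
\[
\Omega_{h,\nu}=\{x\in\Omega_0:\ u_\nu\le d_C(x)-u_0+u_h\le2u_\nu\},\qquad h\le\nu\le m .
\]
An \emph{$h$-tile} is a nonempty intersection of a layer $\Omega_{h,\nu}$ with a closed square of the grid of side $e_hu_\nu$. The tiles are explicit finite unions of rectangles, and they do not depend on $J$.

For $x\in\Omega_{h,\nu}$ and $u\ge u_h$ we have $d(s_j,x)-u_0+u\ge u_\nu$. Moving $x$ within a tile changes this quantity by at most $\sqrt2\,e_hu_\nu$. Hence $f_h$ varies on each $h$-tile by a factor of at most
\begin{equation}
\label{eq:osc}
(1+\sqrt2\,e_h)^{a+1}=1+O(e_h).
\end{equation}

The grid squares that meet $\Omega_{h,\nu}$ lie in the region $d_C(x)\le3u_\nu$, whose area is $O(u_\nu(R+u_\nu))$. So there are $O(e_h^{-2}(R/u_\nu+1))$ of them. Summing over $\nu$ and $h$, the total number of tiles is
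\begin{equation}
\label{eq:tiles}
O\Big(\eta^{-2}\sum_{h<m}2^{h/2}\Big(\frac{2^{-h}}\delta+m-h+1\Big)\Big)
=O\Big(\eta^{-2}\Big(\frac1\delta+2^{m/2}\Big)\Big)=O\Big(\frac1{\eta^2\delta}\Big).
\end{equation}

\subsubsection*{Labels and their error}
Label each $h$-tile with the integer $\lfloor\log_{1+e_h}\max f_h\rfloor$, where the maximum is over the tile. For $x\in\Omega_0$, approximate $f_h(x)$ by $(1+e_h)^z$, where $z$ is the label of the first $h$-tile containing $x$ in some fixed order. Let $g(x)$ be the sum of these approximations and that of $f_m(x)$.

By Eqn.~\ref{eq:osc}, the error in $f_h(x)$ is $O(e_h)f_h(x)$. By Eqn.~\ref{eq:share},
\[
\sum_{h<m}e_h\varphi_h(\rho)\ \le\ \eta\,\rho^{-a}\sum_{h\ge0}\Big(\frac{u_0}{u_h}\Big)^{1/4}\min\Big\{1,\frac{au_h}\rho\Big\}\ =\ O\big(\eta\,\theta(\rho)\big)\rho^{-a},
\]
because the terms decay geometrically on both sides of $u_h\approx\rho$. Taking $\rho=d(s_j,x)$, multiplying by $P_j$ and summing over $j\in J$ gives the error bound of the lemma.

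\subsubsection*{Counting the labellings}
For each $h$, join two $h$-tiles if they intersect. The $h$-tiles are finitely many closed sets whose union is the connected set $\Omega_0$, so this graph is connected. Fix a point $x_0\in\Omega_0$. For each $h$, fix a spanning tree of the graph, rooted at a tile containing $x_0$.

By Eqn.~\ref{eq:osc}, the labels of two intersecting $h$-tiles differ by $O(1)$. Thus a non-root tile has $O(1)$ possible labels once the label of its parent is known. By Eqns.~\ref{eq:adjacent} and~\ref{eq:osc}, the root for $h+1$ has $O(1/e_{h+1})$ possible labels once the label of the root for $h$ is known. The root for $h=0$ has polynomially many possible labels in $b$ and $1/\eta$, since $|\log f_0(x_0)|=O(b+\log(1/\delta))$.

By Eqn.~\ref{eq:tiles}, the number of labellings obeying these restrictions is at most
\[
(b/\eta)^{O(1)}\cdot2^{O(m^2+m\log(1/\eta))}\cdot2^{O(1/(\eta^2\delta))}=b^{O(\eta^{-4})},
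\]
where we used $1/\delta=O(\eta^{-2}\log(2n))$. We enumerate them along the spanning trees, together with the rounded number for the long-range part, and list the function $g$ that each choice defines. \qed

\end{document}
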